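\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{BerksonPorta}{The Berkson--Porta formula}
\newtheorem*{Koenigs}{The Koenigs map}
\newtheorem*{Koebe}{Koebe's distortion and one-quarter theorems}
\newtheorem*{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}

\title[Brennan's conjecture for semigroups]{An elementary proof of Brennan's conjecture for semigroups of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleman and Kouroupis showed that the members of a continuous semigroup of holomorphic self-maps of the unit disk satisfy Brennan's conjecture. We derive their theorem from a pointwise estimate for the derivative, obtained by multiplying two consequences of Koebe's theorems. The only integral estimate left is the mean value property of harmonic functions.
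\end{abstract}
\maketitle

\section{Introduction}
Brennan's conjecture \cite{BRE78} asserts that $|f'|^p$ is integrable over the unit disk $\D$ whenever $f:\D\to\mathbb{C}$ is conformal and $-2<p<\frac23$. It was proved in 2026 in a preprint of OpenAI \cite{OAI26}. Binder, Ivrii, Prause and Smirnov \cite{BIPS26} then found a much shorter proof of a stronger statement.

This note concerns the case of semigroups, which Aleman and Kouroupis had settled in 2024. We give a proof of their result that needs only textbook material.

\begin{theorem}[{\cite[Theorem 1.1]{AK24}}]\label{main}
If $\{\phi_t\}_{t\geq0}$ is a continuous semigroup of conformal self-maps of $\D$, then
\begin{equation}\label{eq:main}
\int_{\D}|\phi_t'(z)|^p\,dA(z)<\infty,\qquad t\geq 0,\quad -2<p<\tfrac23.
\end{equation}
\end{theorem}

Here $dA=dx\,dy/\pi$, and the hypothesis on the maps $\phi_t:\D\to\D$ means that
\begin{enumerate}[(i)]
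\item $\phi_0$ is the identity;
\item $\phi_{t+s}=\phi_t\circ\phi_s$ for all $s,t\geq0$;
\item each orbit $t\mapsto\phi_t(z)$ is continuous on $[0,\infty)$.
\end{enumerate}

\subsection*{Motivation}
The proof in \cite{AK24} shows that composition with $\phi_t$ is bounded on a Bergman space with weight $|h'|^p$, where $h$ is the Koenigs map. It relies on B\'ekoll\'e--Bonami weights, the spectra of integration operators, weighted Littlewood--Paley and Carleson measure theorems, and the L\"owner equation. The proof in \cite{BIPS26} applies to every bounded conformal map, so it also gives Theorem~\ref{main}. It counts the maxima and saddles of a family of potentials with the index theorem, turns this count into an integral inequality through Sard's theorem and the area formula, and recovers the integral means by an integration by parts.

For semigroups all of these tools can be avoided. If $G$ is the infinitesimal generator, then for fixed $t$ Koebe's theorems give, in a few lines each,
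\begin{equation}\label{eq:two}
\frac{1}{|\phi_t'(z)|}\lesssim\frac{1-|\phi_t(z)|}{1-|z|}
\qquad\text{and}\qquad
\frac{1}{|\phi_t'(z)|}\lesssim\frac{1+|G(z)|}{1-|\phi_t(z)|}.
\end{equation}
The factor $1-|\phi_t(z)|$ cancels in the product, which is
\begin{equation}\label{eq:key}
\frac{1}{|\phi_t'(z)|^2}\lesssim\frac{1+|G(z)|}{1-|z|},\qquad z\in\D.
\end{equation}
No composition with $\phi_t$ remains on the right. Since $G$ is a polynomial times a function with non-negative real part, the right-hand side is integrable to every power $s\in(0,1)$, and this is exactly what Theorem~\ref{main} requires.

The first inequality in \eqref{eq:two} is known, and a version of it is also used in \cite{AK24}. Majorizing a negative power of the derivative by a function with non-negative real part is the classical approach to starlike and close-to-convex maps, credited to Dahlberg and Lewis in \cite{BRE78} and applied to the Koenigs map in \cite{AK24}. What appears to be new is the second inequality in \eqref{eq:two} and its pairing with the first. The argument uses the semigroup structure, and it does not give the conjecture for general conformal maps.

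\subsection*{Notation}
Conformal means holomorphic and injective, and $\mathbb{T}=\partial\D$. We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ that may depend on the semigroup, on $t$ and on the exponent, but not on the point $z$ or the radius $r$.

\section{Background Material}
\subsection{Holomorphic semigroups}
We need two basic facts about a continuous semigroup $\{\phi_t\}_{t\geq0}$.

\begin{BerksonPorta}[{\cite{BP78}, \cite[Theorems 10.1.4 and 10.1.10]{BCDM20}}]
The infinitesimal generator $G(z)=\frac{\partial}{\partial t}\phi_t(z)\big|_{t=0}$ exists for all $z\in\D$ and has the form
\begin{equation}\label{eq:BP}
G(z)=(\tau-z)(1-\overline{\tau}z)P(z),
\end{equation}
where $|\tau|\leq1$ and $P$ is holomorphic in $\D$ with $\Re P\geq0$.
\end{BerksonPorta}

\begin{Koenigs}[{\cite[Chapter 9]{BCDM20}}]
There is a conformal map $h:\D\to\mathbb{C}$ for which one of the following holds:
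\begin{enumerate}[(i)]
\item $h\circ\phi_t=e^{-\lambda t}h$ for all $t\geq0$, where $\lambda$ is a constant with $\Re\lambda\geq0$;
\item $h\circ\phi_t=h+it$ for all $t\geq0$.
\end{enumerate}
\end{Koenigs}

In case (ii) we set $\lambda=0$. Differentiating at $t=0$ gives $h'G=-\lambda h$ in case~(i) and $h'G=i$ in case~(ii). Since $|e^{-\lambda t}-1|\leq|\lambda|t$ when $\Re\lambda\geq 0$, in both cases
\begin{equation}\label{eq:step}
|h(\phi_t(z))-h(z)|\leq t\,|G(z)|\,|h'(z)|.
\end{equation}
Differentiating in $z$ instead, we have in both cases
\begin{equation}\label{eq:chain}
h'(\phi_t(z))\,\phi_t'(z)=e^{-\lambda t}h'(z).
\end{equation}

The next proposition is Smirnov's classical estimate for functions with positive real part, see \cite[Theorem 3.2]{DUR70}. We include the usual proof.

\begin{proposition}\label{means}
If $0<s<1$, then
\[
\sup_{0<r<1}\int_0^{2\pi}\bigl(1+|G(re^{i\theta})|\bigr)^s\,d\theta<\infty.
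\]
\end{proposition}
\begin{proof}
Put $F=1+P$. Then $|F|\geq\max\{1,|P|\}$, so $1+|G|\leq5|F|$ by \eqref{eq:BP}. Since $|\arg F|<\frac{\pi}{2}$, the principal power $F^s$ satisfies $\cos(\frac{\pi s}{2})|F|^s\leq\Re (F^s)$. The last function is harmonic, so its mean over $|z|=r$ does not depend on $r$.
\end{proof}

\subsection{Conformal functions}
From the theory of univalent functions we use only the following.

\begin{Koebe}[{\cite[Theorem 1.3 and Corollary 1.4]{POM92}}]
If $f:\D\to\mathbb{C}$ is conformal and $z\in\D$, then
\begin{equation}\label{eq:distortion}
|f'(z)|\geq\frac{1-|z|}{(1+|z|)^3}\,|f'(0)|\geq\frac{1-|z|}{8}\,|f'(0)|
\end{equation}
and
\begin{equation}\label{eq:quarter}
\tfrac14(1-|z|^2)|f'(z)|\leq\dist\bigl(f(z),\partial f(\D)\bigr)\leq(1-|z|^2)|f'(z)|.
\end{equation}
\end{Koebe}

\section{Proof of the main result}
The first lemma does not involve the semigroup. It is the endpoint case of \cite[Lemma 3.3]{AK24}, which is proved there with the L\"owner equation, following Shimorin \cite{SHI05}. We use instead an old device from the theory of bounded univalent functions, going back to Pick: apply Koebe's theorem after composing with an explicit conformal map.

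\begin{lemma}\label{first}
Let $\phi:\D\to\D$ be conformal and put $c=\frac18(1-|\phi(0)|)|\phi'(0)|>0$. Then
\[
(1-|\phi(z)|)\,|\phi'(z)|\geq c\,(1-|z|),\qquad z\in\D.
\]
\end{lemma}
\begin{proof}
Fix $z$ and choose $\zeta\in\mathbb{T}$ with $|\zeta-\phi(z)|=1-|\phi(z)|$. The function $f=(\zeta-\phi)^2$ is conformal, because $\zeta-\phi$ takes its values in the half-plane $\{w:\Re(\overline{\zeta}w)>0\}$, where squaring is injective. Moreover,
\[
|f'(z)|=2(1-|\phi(z)|)|\phi'(z)|,\qquad |f'(0)|\geq2(1-|\phi(0)|)|\phi'(0)|.
\]
Now apply \eqref{eq:distortion}.
\end{proof}

The second lemma is the triangle inequality in the domain $h(\D)$, read in the disk through \eqref{eq:quarter}. Applying \eqref{eq:quarter} to the Koenigs map is a standard step in the study of orbits, see for example \cite{KTZ24}.

\begin{lemma}\label{second}
For all $t\geq0$ and $z\in\D$,
\[
\frac{1-|\phi_t(z)|}{|\phi_t'(z)|}\leq4e^{t\Re\lambda}\bigl(1+t|G(z)|\bigr).
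\]
\end{lemma}
\begin{proof}
Write $w=\phi_t(z)$ and $\Omega=h(\D)$. By \eqref{eq:quarter} and \eqref{eq:step},
\begin{align*}
\tfrac14(1-|w|)|h'(w)|&\leq\dist(h(w),\partial\Omega)\\
&\leq\dist(h(z),\partial\Omega)+|h(w)-h(z)|\\
&\leq\bigl(1+t|G(z)|\bigr)|h'(z)|.
\end{align*}
Divide by $|h'(z)|$ and use $|h'(w)|/|h'(z)|=e^{-t\Re\lambda}/|\phi_t'(z)|$, which is \eqref{eq:chain}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $t\geq0$. If $0\leq p\leq2$, then $|\phi_t'|^p\leq1+|\phi_t'|^2$, and $\int_\D|\phi_t'|^2\,dA=A(\phi_t(\D))\leq1$ because $\phi_t$ is injective.

It remains to treat $p=-2s$ with $0<s<1$. Lemmas~\ref{first} and~\ref{second}, in this order, give
\[
\frac{1-|z|}{|\phi_t'(z)|^2}\lesssim\frac{1-|\phi_t(z)|}{|\phi_t'(z)|}\lesssim1+|G(z)|,\qquad z\in\D,
\]
which is \eqref{eq:key}. Raising this to the power $s$ and using Proposition~\ref{means}, we get
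\begin{align*}
\int_\D|\phi_t'(z)|^{-2s}\,dA(z)
&\lesssim\int_0^1\frac{1}{(1-r)^s}\int_0^{2\pi}\bigl(1+|G(re^{i\theta})|\bigr)^s\,d\theta\,dr\\
&\lesssim\int_0^1\frac{dr}{(1-r)^s}<\infty.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof gives \eqref{eq:main} for $-2<p\leq2$, and the familiar slit example shows that $p=-2$ must be excluded. Let $k(z)=z/(1-z)^2$ and $\phi_t=k^{-1}(e^{-t}k)$, so that $G(z)=-z(1-z)/(1+z)$. For $t>0$ the map $\phi_t$ extends holomorphically across $-1$, where $\phi_t'$ has a simple zero. Hence $|\phi_t'|^{-2}$ is not integrable. In this example both sides of \eqref{eq:key} are comparable to $(1-r)^{-2}$ at $z=-r$ as $r\to1^-$.
\end{remark}

\end{document}
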